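\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\rf}{\mathrm{f}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\go}{\omega}
\DeclareMathOperator{\sign}{sign}

\title[Infinite volume limits of periodic polymers]{Infinite volume limits of periodic polymer chains:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

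\begin{abstract}
Caravenna, Giacomin and Zambotti showed that the infinite volume limits of a polymer with periodic charges are Markov chains, which are positive recurrent, null recurrent or transient according to the regime. The aim of this note is to prove their theorem in full without any renewal theorem. The localized and the critical regimes are treated together, by one inequality and a maximum principle, with no need for the asymptotic behavior of the partition function. The strictly delocalized regime follows by dominated convergence.
\end{abstract}

\maketitle

\section{Introduction and main results}

Consider a long chain of monomers near the interface between two solvents. Each monomer carries charges, which tell how much it gains by lying in either solvent or on the interface, and the charges repeat periodically along the chain. Staying close to the interface may be energetically favorable, but it costs entropy. We are interested in what the outcome of this competition looks like from one end of the chain, when the length tends to infinity.

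\subsection{The model}

The setting is that of \cite{CGZ}. Under $\bP$, let $S=\{S_n\}_{n\ge0}$ be the random walk with $S_0=0$ whose steps equal $+1$, $-1$, $0$ with probabilities $p$, $p$, $1-2p$, where $p\in(0,1/2)$. The {\sl charges} are four real sequences $\go^{(+1)}$, $\go^{(-1)}$, $\go^{(0)}$, $\widetilde\go^{(0)}$, indexed by $\Z$, with smallest common period $T$. We write $[n]$ for the class of $n$ in $\bbS:=\Z/T\Z$, and $\N_0:=\{0,1,\ldots\}$.

The variable $\sigma_n:=\sign(S_{n-1}+S_n)\in\{+1,-1,0\}$ records whether the $n$-th bond is above, below or on the interface. The Hamiltonian is $\cH_N:=\sum_{n=1}^N H_n(S_{n-1},S_n)$, where
\[
H_n(S_{n-1},S_n):=\go^{(+1)}_n\ind_{\{\sigma_n=1\}}+\go^{(-1)}_n\ind_{\{\sigma_n=-1\}}
+\widetilde\go^{(0)}_n\ind_{\{\sigma_n=0\}}+\go^{(0)}_n\ind_{\{S_n=0\}}.
\]
The {\sl free} and {\sl constrained} polymer measures are the probabilities on $\Z^{\N_0}$ given by
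\[
\mathrm d\bP^\rf_{N,\go}\propto e^{\cH_N}\,\mathrm d\bP,\qquad
\mathrm d\bP^\rc_{N,\go}\propto e^{\cH_N}\ind_{\{S_N=0\}}\,\mathrm d\bP .
\]
Exchanging the two solvents if necessary, we assume as in \cite{CGZ} that
\[
h_\go:=\frac1T\sum_{n=1}^T\big(\go^{(+1)}_n-\go^{(-1)}_n\big)\ge0 .
\]

\subsection{The three regimes}

Subtracting a constant from $H_n$ does not affect the measures. So we set
\[
q_n(x,y):=\bP(S_1=y-x)\,\exp\big(H_n(x,y)-\go^{(+1)}_n\big),
\]
and we call $\prod_{n=k+1}^m q_n(x_{n-1},x_n)$ the {\sl weight} of the path $(x_k,\ldots,x_m)$. Weights are invariant under a time shift by $T$.

For $k<m$, let $M(k,m)$ be the total weight of the {\sl excursions} from $k$ to $m$, that is, of the paths that vanish at $k$ and $m$ and nowhere in between. Let $K(n)$ be the $\bP$-probability that $S$ first returns to $0$ at time $n$. By the symmetry of the walk,
\begin{equation}\label{eq:M}
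M(k,m)=K(m-k)\,e^{\go^{(0)}_m}\times
\begin{cases}
\exp\big(\widetilde\go^{(0)}_m-\go^{(+1)}_m\big)&\text{if } m=k+1,\\[2pt]
\frac12\big(1+\rho(k,m)\big)&\text{if } m\ge k+2,
\end{cases}
\end{equation}
where $\rho(k,m):=\exp\sum_{n=k+1}^m(\go^{(-1)}_n-\go^{(+1)}_n)$. The $\bbS\times\bbS$ matrix
\[
B_{[k],\gb}:=\sum_{m>k,\ [m]=\gb}M(k,m)
\]
has finite positive entries. Its spectral radius $\gd_\go$ is the parameter of \cite[\S2.1]{CGZ}; this matrix encoding originates in \cite{BG}. The polymer is called {\sl localized} if $\gd_\go>1$, {\sl critical} if $\gd_\go=1$ and {\sl strictly delocalized} if $\gd_\go<1$.

\subsection{Path behavior}

We are going to prove the following result, which is \cite[Th.~1.3]{CGZ}. Weak convergence refers to the product topology. For a Markov chain with $T$-periodic transition probabilities, irreducibility and recurrence are understood as properties of the homogeneous chain $([n],S_n)$.

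\begin{theorem}[Infinite volume limit]\label{th:main}
Let $\eta\in\bbS$ and $a\in\{\rf,\rc\}$. As $N\to\infty$ with $[N]=\eta$, the measures $\bP^a_{N,\go}$ have a weak limit $\bP^{\eta,a}_\go$. Under this limit $S$ is an irreducible Markov chain on $\Z$ with $T$-periodic transition probabilities, and it is
\begin{enumerate}
\item positive recurrent if $\gd_\go>1$;
\item null recurrent if $\gd_\go=1$;
\item transient if $\gd_\go<1$.
\end{enumerate}
If $\gd_\go\ge1$, the limit depends neither on $\eta$ nor on $a$, so that the full sequences $\bP^\rf_{N,\go}$ and $\bP^\rc_{N,\go}$ converge to one law $\bP_\go$.
\end{theorem}

The proof in \cite{CGZ}, the only one we know of, starts from the sharp asymptotics of the partition functions established in \cite{CGZ1}. These rely on the Markov Renewal Theorem when $\gd_\go>1$, on an extension of Doney's infinite mean renewal theorem \cite{Don} to Markov renewal processes when $\gd_\go=1$, and on estimates for convolution powers when $\gd_\go<1$. From them one finds the limit of the zero set, and then pastes the excursions onto it. For $\gd_\go<1$ the pasting also requires the walk conditioned to stay positive \cite{BD} and a computation of the sign of the infinite excursion. The homogeneous case is treated along the same lines in \cite{CGZ2}; see \cite[Ch.~2--3]{Gia} for background.

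We rely instead on two observations.
\begin{itemize}
\item Only {\sl ratios} of partition functions matter, and only for the starting heights $0$ and $1$. The one-step recursion then gives all other heights, and with them the transition probabilities of the limit. No pasting is needed.
\item When $\gd_\go\ge1$, a decomposition at the last zero shows that all limit points of these ratios are harmonic for $M$, and the maximum principle shows that there is only one limit point. The argument does not distinguish $\gd_\go=1$ from $\gd_\go>1$, nor $\rf$ from $\rc$.
\end{itemize}

The ideas behind these steps are classical. Passing to a limit point at which a supremum is attained is the device of Erd\H os, Feller and Pollard \cite{EFP}, and comparing a harmonic function with its translates goes back to Choquet and Deny \cite{CD}. Ratio limit theorems for ordinary renewal sequences are found in \cite{GOR}. The closest strategy is that of Kesten \cite{Kes}, who obtains ratio limits for matrices on a half-line from the uniqueness of positive harmonic functions. For $\gd_\go<1$ we reprove the estimates of \cite[\S3.4]{CGZ1}, by marking the longest excursion; this is the familiar ``one big jump'' principle, cf.~\cite{CNW}. We do not recover the sharp asymptotics of \cite{CGZ1} for $\gd_\go\ge1$: our point is that the theorem does not need them.

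No result of the papers just mentioned is used. Besides elementary Markov chain theory, we need two textbook facts. The first concerns the free walk \cite[Ch.~XII]{Fel}:
\begin{equation}\label{eq:K}
K(n)>0\ \text{ for } n\ge1,\qquad \sum_{n\ge1}K(n)=1,\qquad
\lim_{n\to\infty}n^{3/2}K(n)=c_K\in(0,\infty).
\end{equation}
The second is Perron's theorem: the spectral radius of a finite matrix with positive entries is an eigenvalue, with positive left and right eigenvectors.

\subsection{Outline of the paper}

Section~\ref{sec:prel} reduces the convergence of the polymer measures to that of two families of ratios. In Section~\ref{sec:limits} we show that these ratios converge, first for $\gd_\go\ge1$ and then for $\gd_\go<1$, and we deduce Theorem~\ref{th:main}.

\section{The polymer measure: excursions and ratios}\label{sec:prel}

From now on $\gd:=\gd_\go$. The letter $C$ denotes positive constants that depend only on $p$ and $\go$, and $f\asymp g$ means $g/C\le f\le Cg$.

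\subsection{The excursions}

Let $Z^a_{k,N}(x)$ be the total weight of the paths $(x_k,\ldots,x_N)$ with $x_k=x$ and, if $a=\rc$, with $x_N=0$. We omit $x$ when $x=0$, and we omit $a$ when it is fixed. Setting $M(k,m):=0$ for $m\le k$, we regard $M$ as a $\Z\times\Z$ matrix. Cutting a path at its zeros gives, for $k\le m$,
\[
U(k,m):=Z^\rc_{k,m}=\sum_{j\ge0}M^j(k,m).
\]
By periodicity, the row and column sums of $M^j$ are those of $B^j$. Comparing the constant vector with the Perron eigenvectors of $B$, we get
\begin{equation}\label{eq:sums}
\sum_{m\in\Z}M^j(k,m)\asymp\gd^j,\qquad \sum_{k\in\Z}M^j(k,m)\asymp\gd^j .
\end{equation}
In particular, for every $k$,
\begin{equation}\label{eq:dich}
\sum_{m\ge k}U(k,m)=\infty\quad\Longleftrightarrow\quad\gd\ge1 .
\end{equation}

For $k\le m$, the paths $(x_k,\ldots,x_m)$ that vanish at time $k$ only have total weight
\[
G(k,m):=\tfrac12\big(1+\rho(k,m)\big)\sum_{n>m-k}K(n).
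\]
Since $\rho(k,m+T)=e^{-Th_\go}\rho(k,m)$ and $h_\go\ge0$, the function $\rho$ is bounded. Hence \eqref{eq:M} and \eqref{eq:K} give
\begin{equation}\label{eq:order}
M(k,m)\asymp(m-k)^{-3/2}\quad(k<m),\qquad G(k,m)\asymp(1+m-k)^{-1/2}\quad(k\le m).
\end{equation}
For the same reason $\rho(k,m)$ converges as $m-k\to\infty$ with $[k]=\ga$ and $[m]=\gb$. In that limit, therefore,
\begin{equation}\label{eq:L}
(m-k)^{3/2}M(k,m)\to L_{\ga,\gb},\qquad (m-k)^{1/2}G(k,m)\to\widetilde L_{\ga,\gb},
\end{equation}
for some $L_{\ga,\gb},\widetilde L_{\ga,\gb}\in(0,\infty)$.

A superscript $+$ on $M$, $G$ or $Z$ means that only the paths whose first step goes from $0$ to $1$ are counted. For $m\ge k+2$, the formulas for $M^+$ and $G^+$ are those for $M$ and $G$ with $\rho$ replaced by $0$. Thus \eqref{eq:L} holds for $M^+$ and $G^+$ too, with other constants.

\subsection{From ratios to the infinite volume measure}

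\begin{lemma}\label{lem:crit}
Fix $a$ and $\eta$, and let $N\to\infty$ with $[N]=\eta$. Suppose that for all $k\ge0$ the limits
\[
v(k):=\lim\frac{Z_{k,N}}{Z_{0,N}}\in(0,\infty),\qquad
v^+(k):=\lim\frac{Z^+_{k,N}}{Z_{0,N}}
\]
exist. Then $\bP^a_{N,\go}$ converges weakly to the law $\bQ$ of an irreducible Markov chain with $T$-periodic transition probabilities, and $\bQ$ is determined by $v$ and $v^+$. The $\bQ$-probability of a path $(x_0,\ldots,x_m)$ with $x_0=x_m=0$ is its weight times $v(m)$.
\end{lemma}

\begin{proof}
We claim that $Z_{n,N}(x)/Z_{0,N}$ has a finite limit $\psi_n(x)$, determined by $v$ and $v^+$, whenever $|x|\le n$. This is assumed for $x=0$, and also for $x=1$ because $Z^+_{n-1,N}=q_n(0,1)Z_{n,N}(1)$. Now argue by induction on $n$, using
\begin{equation}\label{eq:step}
Z_{n-1,N}(x)=\sum_{y=x-1}^{x+1}q_n(x,y)\,Z_{n,N}(y),\qquad |x|\le n-1 .
\end{equation}
The three coefficients are positive. So, once the claim is known at time $n-1$, at time $n$ it spreads from two adjacent heights to the next one, in either direction, until it reaches $\pm n$. This proves the claim. Moreover $\psi_n(x)>0$: by going straight from $x$ to $0$ we bound it below by a positive multiple of $v(n+|x|)$.

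For every nearest-neighbor path $(x_0=0,x_1,\ldots,x_n)$, flat steps allowed, we now have
\begin{align*}
\bP^a_{N,\go}(S_1=x_1,\ldots,S_n=x_n)
&=\frac{Z_{n,N}(x_n)}{Z_{0,N}}\prod_{i=1}^nq_i(x_{i-1},x_i)\\
&\longrightarrow\ \psi_n(x_n)\prod_{i=1}^nq_i(x_{i-1},x_i)=\prod_{i=1}^n\pi_i(x_{i-1},x_i),
\end{align*}
where $\pi_n$ is the Doob transform
\[
\pi_n(x,y):=q_n(x,y)\frac{\psi_n(y)}{\psi_{n-1}(x)}=\lim q_n(x,y)\frac{Z_{n,N}(y)}{Z_{n-1,N}(x)},
\qquad |x|<n,\ |y-x|\le1 .
\]
By \eqref{eq:step}, $\sum_y\pi_n(x,y)=1$. The last expression in the display is invariant under $(n,N)\mapsto(n+T,N+T)$, so $\pi_n(x,y)$ is $T$-periodic in $n$, and this defines it for all $x$. All three steps always have positive probability, so the chain can walk to any height and wait there for any class of times. Hence it is irreducible.
\end{proof}

\section{Infinite volume limits}\label{sec:limits}

\subsection{The regime $(\gd\ge1)$}

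We call $f:\N_0\to[0,\infty)$ {\sl harmonic} if
\[
f(k)=\sum_{m>k}M(k,m)f(m)\qquad\text{for all }k\ge0 .
\]
If $f$ is harmonic then so is $f(\cdot+T)$, by periodicity. We also have a maximum principle:
\begin{equation}\label{eq:max}
\text{a harmonic function that has a zero vanishes identically.}
\end{equation}
Indeed $f(k)=0$ forces $f(m)=0$ for $m>k$, since $M(k,m)>0$, and then $f(k-1)=\dots=f(0)=0$ in turn.

\begin{proposition}\label{pr:rec}
If $\gd\ge1$, there are a positive harmonic function $v$ and a number $r>0$ such that $v(\cdot+T)=rv$ and, for $a=\rf,\rc$ and all $k\ge0$,
\begin{equation}\label{eq:ratios}
\lim_{N\to\infty}\frac{Z_{k,N}}{Z_{0,N}}=v(k),\qquad
\lim_{N\to\infty}\frac{Z^+_{k,N}}{Z_{0,N}}=\sum_{m>k}M^+(k,m)v(m).
\end{equation}
\end{proposition}

\begin{proof}
Set $v_N(k)=v^a_N(k):=Z^a_{k,N}/Z^a_{0,N}$ for $0\le k\le N$, and $v_N(k):=0$ for $k>N$. Then $v_N(0)=1$, and $v_N(k)\le1/M(0,k)$ for $k\ge1$ because $Z_{0,N}\ge M(0,k)Z_{k,N}$. So all these functions lie in a compact metrizable space, for pointwise convergence. Let $\cV$ be the set of limit points of $(v^\rf_N)_N$ together with those of $(v^\rc_N)_N$. It is nonempty and compact.

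\smallskip\noindent
{\it Step 1: every element of $\cV$ is harmonic.}
Fix $0\le k\le R<N$. For $k\le l\le R$, let $D_l$ be the contribution to $Z_{l,N}$ of the paths with no zero in $(l,R]$:
\[
D_l=\sum_{m=R+1}^NM(l,m)Z_{m,N}+\ind_{\{a=\rf\}}G(l,N).
\]
Comparing term by term with the help of \eqref{eq:order}, we see that $D_k\le CD_l$. Decomposing according to the last zero in $[k,R]$, we obtain
\[
Z_{k,N}=\sum_{l=k}^RU(k,l)D_l\ \ge\ \frac{D_k}{C}\sum_{l=k}^RU(k,l).
\]
Decomposing instead according to the first zero after $k$, we conclude that
\begin{equation}\label{eq:key}
0\le v_N(k)-\sum_{m=k+1}^RM(k,m)v_N(m)=\frac{D_k}{Z_{0,N}}
\le\frac{C\,v_N(k)}{\sum_{l=k}^RU(k,l)} .
\end{equation}
Let $N\to\infty$ along a convergent subsequence, and then let $R\to\infty$. The right-hand side tends to zero by \eqref{eq:dich}. Thus every $u\in\cV$ is harmonic, and it is positive by \eqref{eq:max} since $u(0)=1$.

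\smallskip\noindent
{\it Step 2: $\cV$ is a single point.}
Periodicity gives $v_{N-T}=v_N(\cdot+T)/v_N(T)$. Hence $u\in\cV$ implies $u(\cdot+T)/u(T)\in\cV$. Consequently the supremum
\[
r:=\sup\Big\{\frac{u(k+T)}{u(k)}:\ u\in\cV,\ k\ge0\Big\}
\]
may be restricted to $k<T$, and by compactness it is attained, say by $v\in\cV$. The function $rv-v(\cdot+T)$ is nonnegative, harmonic and has a zero. By \eqref{eq:max}, $v(\cdot+T)=rv$.

Now take any $u\in\cV$. As $u(\cdot+T)\le ru$, the ratio $u/v$ is nonincreasing along each class modulo $T$, so it attains its maximum $c$ on $\N_0$. By \eqref{eq:max} applied to $cv-u$ we get $u=cv$, and $c=1$ because $u(0)=v(0)=1$. Thus $\cV=\{v\}$, which is the first limit in \eqref{eq:ratios}.

\smallskip
For the second limit, note that $0\le Z^+_{k,N}-\sum_{m=k+1}^RM^+(k,m)Z_{m,N}\le D_k$. Divide by $Z_{0,N}$, use the bound \eqref{eq:key}, and let $N\to\infty$ and then $R\to\infty$.
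\end{proof}

\begin{rem}
The exponents in \eqref{eq:order} played no role in this proof. We used only positivity, periodicity, the divergence in \eqref{eq:dich}, and the bounds $M(k,m)\le CM(l,m)$ and $G(k,m)\le CG(l,m)$ for $k\le l<m$. Inequality \eqref{eq:key} is a weighted form of the standard bound $\mathbb P(\tau_1>n)\sum_{l=0}^n\mathbb P(l\in\tau)\le1$ for a renewal process $\tau$.
\end{rem}

\subsection{The regime $(\gd<1)$}

Here $(I-B)^{-1}=\sum_{j\ge0}B^j$ has finite positive entries.

\begin{proposition}\label{pr:trans}
Let $\gd<1$, $\eta\in\bbS$ and $k\ge0$. As $N\to\infty$ with $[N]=\eta$,
\begin{equation}\label{eq:trans}
\begin{split}
N^{3/2}Z^\rc_{k,N}&\to\big[(I-B)^{-1}L\,(I-B)^{-1}\big]_{[k],\eta},\\
N^{1/2}Z^\rf_{k,N}&\to\big[(I-B)^{-1}\widetilde L\big]_{[k],\eta}.
\end{split}
\end{equation}
In both cases $Z^+_{k,N}$, multiplied by the same power of $N$, also has a finite limit.
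\end{proposition}

\begin{proof}
We start with $a=\rc$. Put $n:=N-k$ and mark the longest excursion of the path, the leftmost one in case of a tie. Let $s=(s_1,\ldots,s_i)$ and $t=(t_1,\ldots,t_j)$, with $i,j\ge0$, list the lengths of the excursions before and after it, and let $|s|$, $|t|$ be their sums. Then
\begin{equation}\label{eq:longest}
n^{3/2}Z^\rc_{k,N}=\sum_{s,t}w(s)\,\Big[n^{3/2}M\big(k+|s|,N-|t|\big)\chi_n(s,t)\Big]\,w'(t).
\end{equation}
Here $w(s)$ is the product of the factors $M$ for consecutive excursions of lengths $s$ starting at time $k$, and $w'(t)$ is the product for lengths $t$ ending at time $N$. The factor $\chi_n(s,t)$ is the indicator that $n-|s|-|t|$ is positive, larger than every entry of $s$, and at least as large as every entry of $t$.

Neither $w(s)$ nor $w'(t)$ varies with $N$ in the class $\eta$. For fixed $s$ and $t$, the bracket tends to $L_{[k+|s|],\,\eta-[|t|]}$ by \eqref{eq:L}. The longest of $i+j+1$ excursions has length at least $n/(i+j+1)$, so the bracket is at most $C(i+j+1)^{3/2}$ by \eqref{eq:order}. Finally, by \eqref{eq:sums},
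\[
\sum_{s,t}(i+j+1)^{3/2}w(s)w'(t)\le C\sum_{i,j\ge0}(i+j+1)^{3/2}\gd^{i+j}<\infty .
\]
Dominated convergence shows that \eqref{eq:longest} tends to $\sum_{i,j\ge0}[B^iLB^j]_{[k],\eta}$, as claimed.

For $a=\rf$ we decompose according to the last zero:
\begin{equation}\label{eq:free}
N^{1/2}Z^\rf_{k,N}=\sum_{m=k}^NU(k,m)\,N^{1/2}G(m,N).
\end{equation}
We have just shown that $U(k,m)=O(m^{-3/2})$, and $\sum_{m=k}^NG(m,N)=O(N^{1/2})$ by \eqref{eq:order}. So the terms with $m>N/2$ contribute $O(N^{-1/2})$. For $m\le N/2$ the factor $N^{1/2}G(m,N)$ is uniformly bounded, and for fixed $m$ it tends to $\widetilde L_{[m],\eta}$. Since $\sum_mU(k,m)<\infty$, dominated convergence gives the second line of \eqref{eq:trans}.

To pass to $Z^+_{k,N}$, replace the first factor $M$ or $G$ in each of the products summed in \eqref{eq:longest} and \eqref{eq:free} by $M^+$ or $G^+$. No term increases and each term still converges, so the same arguments apply.
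\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Propositions~\ref{pr:rec} and~\ref{pr:trans} verify the hypotheses of Lemma~\ref{lem:crit} in all cases. Hence the limit $\bP^{\eta,a}_\go$ exists and is the law of an irreducible Markov chain with $T$-periodic transition probabilities. For $\gd\ge1$ it depends neither on $\eta$ nor on $a$, because the limits \eqref{eq:ratios} do not. It remains to classify the chain.

If $\gd<1$, the function $v$ of Lemma~\ref{lem:crit} is periodic by \eqref{eq:trans}, hence bounded. The expected number of zeros is $\sum_mU(0,m)v(m)$, which is finite by \eqref{eq:dich}. The chain is transient.

If $\gd\ge1$, write $r=e^{-bT}$, so that $v(k)=e^{-bk}\xi_{[k]}$ with $\xi\in(0,\infty)^\bbS$. By Lemma~\ref{lem:crit}, given $S_k=0$ the next zero occurs at time $m>k$ with probability
\begin{equation}\label{eq:return}
M(k,m)\frac{v(m)}{v(k)}=M(k,m)\,e^{-b(m-k)}\frac{\xi_{[m]}}{\xi_{[k]}}
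\asymp\frac{e^{-b(m-k)}}{(m-k)^{3/2}} .
\end{equation}
These probabilities add up to one, since $v$ is harmonic. Therefore $b\ge0$, and the chain visits the finite set $\bbS\times\{0\}$ infinitely often, so it is recurrent. Summing \eqref{eq:return} over $m$ also shows that $B\xi=\xi$ if $b=0$, and that $B\xi>\xi$ entrywise if $b>0$. Multiplying by the left Perron eigenvector, we find $\gd=1$ in the first case and $\gd>1$ in the second.

Thus for $\gd=1$ we have $b=0$. The first excursion has infinite mean length by \eqref{eq:return}, and the chain is null recurrent. For $\gd>1$ we have $b>0$, so the mean length of an excursion is at most $C$, whatever its starting time. The classes of the successive zeros form an irreducible chain on the finite set $\bbS$, so the number $\nu$ of excursions needed to return to $([0],0)$ has finite mean. The mean return time to $([0],0)$ is at most $C$ times the mean of $\nu$, and the chain is positive recurrent. \qed

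\begin{rem}
The explicit descriptions in \cite{CGZ} come out of the proof as well. For $\gd\ge1$ we have $Z_{0,N-T}/Z_{0,N}=v_N(T)\to e^{-bT}$, so $b$ is the free energy $\lim_N N^{-1}\log Z_{0,N}$, and \eqref{eq:return} is the semi-Markov kernel of \cite[\S5.1]{CGZ}. For $\gd<1$ the kernel is again $M(k,m)v(m)/v(k)$, now with $v(k)$ proportional to the relevant limit in \eqref{eq:trans}, as in \cite[\S5.2]{CGZ}. This is where the possible dependence on $\eta$ and $a$ enters.
\end{rem}

\end{document}
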